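\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pat}{\partial_t}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\Sym}{\mathcal{S}_0^{2\times 2}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of non--uniqueness for the Riemann problem in the two--dimensional model of Chaplygin gas}
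\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} B\v rezina, Kreml and M\'acha showed that the two--dimensional Euler equations of the Chaplygin gas have infinitely many bounded admissible weak solutions for all Riemann data producing a $\delta$-shock, and for some data producing contact discontinuities. We prove both results by one short argument, in which the jump conditions reduce to a scalar equation solved by the intermediate value theorem. The argument also gives energy conserving solutions without the assumption that the initial densities agree. We include an elementary proof of the convex integration step, so that no earlier non--uniqueness result is used.

\section{Introduction}

This note concerns the isentropic Euler equations in the plane,
\begin{equation}\label{eq:euler}
\begin{split}
\pat \vr + \Div(\vr\vv) &= 0,\\
\pat(\vr\vv) + \Div(\vr\vv\otimes\vv) + \Grad p(\vr) &= 0,
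\end{split}
\end{equation}
for a density $\vr>0$ and a velocity $\vv=(v_1,v_2)$ depending on $t\geq 0$ and $x=(x_1,x_2)\in\R^2$. The pressure and the internal energy are those of the Chaplygin gas,
\begin{equation}\label{eq:chap}
p(\vr) = -\frac1\vr, \qquad \ep(\vr) = \frac{1}{2\vr^2}.
\end{equation}
We prescribe Riemann data with constants $\vr_\pm>0$ and $\vv_\pm=(v_{\pm1},v_{\pm2})$,
\begin{equation}\label{eq:Riem}
(\vr,\vv)(0,x) = \begin{cases} (\vr_-,\vv_-) & \text{if } x_2<0,\\ (\vr_+,\vv_+) & \text{if } x_2>0.\end{cases}
\end{equation}
A weak solution is {\em admissible} if its energy $\eta=\vr\ep(\vr)+\frac12\vr|\vv|^2$ obeys
\begin{equation}\label{eq:energy}
\pat\eta + \Div\big((\eta+p(\vr))\vv\big) = -\mu
\end{equation}
with a non--negative {\em dissipation measure} $\mu$. It satisfies the {\em energy equality} if $\mu=0$. All balance laws include their initial condition: $\pat A+\Div\vF=-\mu$ means that
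\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_{\R^2} (A\,\pat\varphi+\vF\cdot\Grad\varphi)\dx\dt + \int_{\R^2}A^0\varphi(0,\cdot)\dx = \int\varphi\,{\rm d}\mu
\end{equation}
for all $\varphi\in C_c^\infty(\R^3)$, where $A^0$ is the mass, momentum or energy density of the data \eqref{eq:Riem}.

The one--dimensional theory is governed by the speed $u=v_{-2}-v_{+2}$ at which the two states collide. If $u<\vr_-^{-1}+\vr_+^{-1}$, the classical self--similar solution is made of contact discontinuities and has $\mu=0$. Otherwise mass concentrates and a $\delta$-shock forms, see \cite{Bre} and \cite[Section 2]{BKM}.

In two dimensions, non--uniqueness of admissible solutions goes back to the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLSz1}, \cite{DLSz2}. Chiodaroli, De Lellis and Kreml \cite{ChDLKr} adapted it to Riemann data by means of fan subsolutions, and data generating shocks for $p(\vr)=\vr^\gamma$ were then treated in \cite{ChKr}, \cite{KlMa}, \cite{BChK}, among others. More recently Markfelder \cite{Ma} made the energy flux an unknown of the scheme, and Horimoto \cite{Ho} used this to prove non--uniqueness for a jump in the tangential velocity alone. For the Chaplygin gas the result is due to B\v rezina, Kreml and M\'acha \cite{BKM}. We prove it in the following form.

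\begin{theorem}\label{t:main}
Let $p$ and $\ep$ be given by \eqref{eq:chap} and suppose that
\begin{equation}\label{eq:cond}
v_{-2}-v_{+2} > \max\left\{\frac1{\vr_-},\frac1{\vr_+}\right\}.
\end{equation}
Then \eqref{eq:euler}, \eqref{eq:Riem} has infinitely many bounded admissible weak solutions with density bounded away from zero. Infinitely many of them satisfy the energy equality, and infinitely many have $\mu\neq0$.
\end{theorem}

The range \eqref{eq:cond} is the union of the $\delta$-shock range $u\geq\vr_-^{-1}+\vr_+^{-1}$ of \cite[Theorem 1.1]{BKM} and the range of \cite[Theorem 1.2]{BKM}. Theorem \ref{t:main} thus contains both statements, in which the energy equality is obtained only for $\vr_-=\vr_+$.

We keep the ansatz of \cite{BKM}: two wedges with a common density and a common normal velocity, separated by a slip line. The simplification lies in the way the jump conditions are solved. In \cite{BKM} the unknowns are computed as explicit functions of the middle density, and four lemmas establish the required signs, separately for the two theorems and according to the sign of $\vr_--\vr_+$. We use instead the specific volume and the mass flux, as in the classical theory of shocks \cite{CF}, and take as the unknown the pressure $q$ exerted by the oscillations. Only equation \eqref{eq:q} then has to be solved. The interfaces are ordered by construction, and the dissipation is given by the single formula \eqref{eq:mu}.

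Section \ref{s:Subs} reduces the problem to finding a subsolution, and Section \ref{s:Proof} finds one, replacing Sections 4 and 5 of \cite{BKM}. The reduction uses a known convex integration lemma, which is quoted without proof in \cite{BKM}. Section \ref{s:Lemma} gives a short proof of the case we need. Section \ref{s:Rem} comments on maximal dissipation.

\section{Subsolutions}\label{s:Subs}

We describe subsolutions by a mean velocity $\vV$ and a Reynolds stress $R$. The divergence of a matrix is taken row by row, and $(\mathbf a\otimes\mathbf b)_{kl}=a_kb_l$.

\begin{definition}[Fan partition]
Given $\nu_-<\nu_0<\nu_+$, the interfaces $x_2=\nu_-t$, $x_2=\nu_0t$, $x_2=\nu_+t$ cut $(0,\infty)\times\R^2$ into four open sets. In the order of increasing $x_2$ we denote them by $P_-,W_-,W_+,P_+$.
\end{definition}

\begin{definition}[Admissible fan subsolution]\label{d:subs}
Let $(\vr,\vV,R)$ be constant on each set of a fan partition, with $\vr>0$. Suppose that it equals $(\vr_\pm,\vv_\pm,0)$ on $P_\pm$ and that $R$ is a positive definite diagonal matrix on $W_\pm$. Put $E=\vr\ep(\vr)+\frac12\vr(|\vV|^2+\tr R)$. We call $(\vr,\vV,R)$ an {\em admissible fan subsolution} with dissipation measure $\mu\geq0$ if
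\begin{equation}\label{eq:relaxed}
\begin{split}
\pat\vr+\Div(\vr\vV)&=0,\\
\pat(\vr\vV)+\Div(\vr\vV\otimes\vV+\vr R)+\Grad p(\vr)&=0,\\
\pat E+\Div\big((E+p(\vr))\vV+\vr R\vV\big)&=-\mu.
\end{split}
\end{equation}
\end{definition}

This is a Galilean invariant variant of the notion in \cite{ChDLKr}. The additional flux $\vr R\vV$ appears because we shall prescribe $|\vv-\vV|$ rather than $|\vv|$. More general energy fluxes are allowed in \cite{Ma}.

\begin{proposition}\label{p:subs}
Every admissible fan subsolution gives rise to infinitely many bounded admissible weak solutions of \eqref{eq:euler}, \eqref{eq:Riem} with the same density and the same dissipation measure.
\end{proposition}

The oscillations are supplied by the next lemma. It is the case of zero mean velocity and diagonal stress of \cite[Lemma 3.7]{ChDLKr}, and we prove it in Section \ref{s:Lemma}.

\begin{lemma}\label{l:ci}
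Let $R=\diag(a,b)$ with $a,b>0$ and let $\Omega\subset\R^3$ be open and non--empty. There are infinitely many $\vw\in L^\infty(\R^3;\R^2)$ that vanish outside $\Omega$, satisfy $|\vw|^2=\tr R$ a.e.\ in $\Omega$, and solve
\begin{equation}\label{eq:lin}
\Div\vw=0,\qquad \pat\vw+\Div S=0\qquad\text{in }\mathcal D'(\R^3)
\end{equation}
with $S=\vw\otimes\vw-R\bm 1_\Omega$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:subs}]
Let $W$ be one of the wedges $W_\pm$, and let $\vr,\vV,R,E,p$ denote the constant values there. Apply Lemma \ref{l:ci} on $\{(t,x-t\vV):(t,x)\in W\}$ and evaluate the result at $(t,x-t\vV)$. This gives infinitely many fields $\vw$, vanishing outside $W$, such that $|\vw|^2=\tr R$ a.e.\ in $W$ and
\begin{equation}\label{eq:moving}
\Div\vw=0,\qquad \pat\vw+\Div T=0,\qquad\text{where } T=\vw\otimes\vV+\vw\otimes\vw-R\bm 1_W.
\end{equation}
Set $\vv=\vV+\vw$ in $W$. Subtracting the pairs (density, flux) in \eqref{eq:relaxed} from those in \eqref{eq:euler} and \eqref{eq:energy} leaves, for mass, momentum and energy respectively,
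\[
(0,\ \vr\vw),\qquad (\vr\vw,\ \vr T+\vr\vV\otimes\vw),\qquad \big(\vr\vV\cdot\vw,\ \vr T^{\top}\vV+(E+p)\vw\big).
\]
These pairs vanish outside $W$, in particular for $t<0$, and by \eqref{eq:moving} they have zero space--time divergence in all of $\R^3$. Hence they contribute nothing to \eqref{eq:weak}. Doing this in both wedges, and keeping $\vv=\vv_\pm$ in $P_\pm$, proves the claim.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:Proof}

\textbf{The subsolution.} Write $\tau_\pm=1/\vr_\pm$ and $u=v_{-2}-v_{+2}$. Condition \eqref{eq:cond} says exactly that there is $\tau_*>0$ with
\begin{equation}\label{eq:tau}
\tau_-+\tau_+-u<2\tau_*<\min\{\tau_-,\tau_+\}.
\end{equation}
The numbers $d_\pm=\tau_\pm-\tau_*$ are positive and $d_-+d_+<u$. By the intermediate value theorem there is $q>0$ such that
\begin{equation}\label{eq:q}
d_-\sqrt{1+q/d_-}+d_+\sqrt{1+q/d_+}=u.
\end{equation}
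Put $m_\pm=\mp\sqrt{1+q/d_\pm}$. By \eqref{eq:q} we may define
\begin{equation}\label{eq:speeds}
\nu_0=v_{-2}-m_-d_-=v_{+2}-m_+d_+,\qquad \nu_\pm=\nu_0-m_\pm\tau_*,
\end{equation}
and $\nu_-<\nu_0<\nu_+$ because $m_->0>m_+$. In $W_\pm$ we set
\begin{equation}\label{eq:states}
\vr=1/\tau_*,\qquad \vV=(v_{\pm1},\nu_0),\qquad R=\diag(r_\pm,\,q\tau_*),
\end{equation}
with constants $r_\pm>0$ to be chosen.

\medskip\noindent
\textbf{The jump conditions.} For a constant state with diagonal $R$, the fluxes $F_2-\nu A$ of mass, of the two components of momentum, and of energy through an interface $x_2=\nu t$ are
\begin{equation}\label{eq:fluxes}
m,\qquad mV_1,\qquad mV_2+\Pi,\qquad \Phi=m\big(e+\tfrac12|\vV|^2\big)+\Pi V_2,
\end{equation}
where, with $\tau=1/\vr$,
\[
m=\frac{V_2-\nu}{\tau},\qquad \Pi=\frac{R_{22}}{\tau}-\tau,\qquad e=\frac{\tau^2+\tr R}{2}.
\]
By the divergence theorem, \eqref{eq:relaxed} holds if the first three fluxes are continuous across each interface and $\mu$ is carried by the interfaces, with density $\Phi|_{x_2<\nu t}-\Phi|_{x_2>\nu t}$ with respect to ${\rm d}x_1\dt$.

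On both sides of the middle interface we have $m=0$, $\Pi=q-\tau_*$ and $V_2=\nu_0$. All four fluxes are therefore continuous there.

On the interface $x_2=\nu_\pm t$, let $[\,\cdot\,]$ be the value in $P_\pm$ minus the value in $W_\pm$, and let $\langle\,\cdot\,\rangle$ be the mean of the two values. By \eqref{eq:speeds}, $\nu_0-\nu_\pm=m_\pm\tau_*$ and $v_{\pm2}-\nu_\pm=m_\pm\tau_\pm$, so $m=m_\pm$ on both sides. Moreover,
\[
[V_1]=0,\qquad [V_2]=m_\pm d_\pm,\qquad [\Pi]=-(d_\pm+q)=-m_\pm^2d_\pm .
\]
Thus $m_\pm[V_2]+[\Pi]=0$, and the first three fluxes are continuous. For the fourth, the product rule $[fg]=\langle f\rangle[g]+[f]\langle g\rangle$ gives the usual Hugoniot expression
\[
[\Phi]=m_\pm[e]+\langle V_2\rangle\big(m_\pm[V_2]+[\Pi]\big)+\langle\Pi\rangle[V_2]=m_\pm\big([e]+\langle\Pi\rangle d_\pm\big).
\]
Here $2[e]=\tau_\pm^2-\tau_*^2-r_\pm-q\tau_*$ and $2\langle\Pi\rangle d_\pm=qd_\pm-(\tau_\pm^2-\tau_*^2)$. The density of $\mu$ on this interface is therefore
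\begin{equation}\label{eq:mu}
\mu_\pm=\mp[\Phi]=\frac{|m_\pm|}{2}\big(q(\tau_\pm-2\tau_*)-r_\pm\big).
\end{equation}

By \eqref{eq:tau}, $q(\tau_\pm-2\tau_*)>0$. The choice $r_\pm=q(\tau_\pm-2\tau_*)$ gives an admissible fan subsolution with $\mu=0$, and smaller positive $r_\pm$ give one with $\mu\neq0$. Proposition \ref{p:subs} now yields Theorem \ref{t:main}. \qed

\section{Proof of Lemma \ref{l:ci}}\label{s:Lemma}

We let $\vw$ take only eight values and work with their local proportions $f_1,\dots,f_8$. Plane waves trade one value for another until a single value is left at almost every point. Localized waves joining two velocities of equal length come from \cite{DLSz2}, and solutions with finitely many values from Luo, Xie and Xin \cite{LXX}. The amplitude $f_if_j$ used below imitates the well--known toy iteration for functions with values $\pm1$, see \cite{Sz}. The advantage of the proportions is that each step consists of one wave with a fixed direction, so the iteration needs neither a description of a convex hull nor a covering argument.

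\medskip\noindent
\textbf{Step 1: eight velocities.} Fix $0<\delta<\min\{a,b\}$ and let $\vxi_1,\dots,\vxi_8$ be the points
\[
\big(\pm\sqrt{a+\delta},\,\pm\sqrt{b-\delta}\big),\qquad \big(\pm\sqrt{a-\delta},\,\pm\sqrt{b+\delta}\big),
\]
with all choices of signs. They lie on the circle $|\vxi|^2=\tr R$. With $\Sym$ denoting the symmetric trace--free matrices, define
\[
L:\R^8\to\R^2\times\Sym,\qquad Ly=\sum_{i=1}^8y_i\,(\vxi_i,\ \vxi_i\otimes\vxi_i-R).
\]
Then $Lf^0=0$ for $f^0=(\frac18,\dots,\frac18)$. Moreover, $L$ maps $H=\{y:\sum_iy_i=0\}$ onto $\R^2\times\Sym$. Otherwise, for some non--zero $(\mathbf b,B)\in\R^2\times\Sym$, the function $\mathbf b\cdot\vxi+\vxi\cdot B\vxi$ would take the same value at all eight points. But on the circle it is a non--constant trigonometric polynomial of degree at most two, so it takes no value more than four times. Fix a linear right inverse $M:\R^2\times\Sym\to H$ of $L$.

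Let $Q=(0,1)^3$, and let $\|\cdot\|$ and $(\cdot\,,\cdot)_Q$ be the norm and the scalar product of $L^2(Q)$. Let $X$ be the set of all $f\in f^0+C_c^\infty(Q;H)$ with positive components for which $(\vw,S)=Lf$ solves the linear system \eqref{eq:lin}. Note that $f^0\in X$.

\medskip\noindent
\textbf{Step 2: one wave.} {\em For $f\in X$ and $i\neq j$ there are $g_k\rightharpoonup0$ in $L^2(Q)$ such that $f+g_k\in X$ and $\|g_k\|\geq\frac12\|f_if_j\|$ for all large $k$.}

For any $\psi\in C_c^\infty(Q)$ the field $\vz=\Grad^\perp\psi$ is divergence free. Hence
\[
D\psi=\big(\Delta_x\vz,\ -\pat(\Grad\vz+\Grad\vz^{\top})\big)
\]
has values in $\R^2\times\Sym$ and solves \eqref{eq:lin}. Let $\vn$ be a unit vector orthogonal to $\vxi_i-\vxi_j$. Since $|\vxi_i|=|\vxi_j|$, we have $\vxi_i=c\vn+s\vn^\perp$ and $\vxi_j=c\vn-s\vn^\perp$ for some $c,s\in\R$. In terms of the standard basis of $\R^8$,
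\[
L(\ve_i-\ve_j)=2s\big(\vn^\perp,\ c(\vn\otimes\vn^\perp+\vn^\perp\otimes\vn)\big).
\]
Choose $h\in C_c^\infty(Q)$ with $0\leq h\leq f_if_j$ and $\|h\|>\frac12\|f_if_j\|$. Put $\theta=\vn\cdot x-ct$ and $\psi_k=-2sk^{-3}h\sin k\theta$. As $D$ is homogeneous of order three,
\[
D\psi_k=h\cos(k\theta)\,L(\ve_i-\ve_j)+Z_k,
\]
where $Z_k\in C_c^\infty(Q;\R^2\times\Sym)$ is uniformly $O(1/k)$. Define
\[
g_k=h\cos(k\theta)(\ve_i-\ve_j)+MZ_k\in C_c^\infty(Q;H).
\]
Then $Lg_k=D\psi_k$ solves \eqref{eq:lin}. On the compact set $\overline Q$ all components of $f$ are positive and $h\leq f_if_j<\min\{f_i,f_j\}$, so $f+g_k\in X$ for large $k$. Finally, $g_k\rightharpoonup0$ and $\|g_k\|\to\|h\|$ by the Riemann--Lebesgue lemma.

\medskip\noindent
\textbf{Step 3: iteration.} Let $(i_n,j_n)_{n\geq0}$ run through each pair of distinct indices infinitely often. Starting from $f^0$, use Step 2 to choose $f^{n+1}=f^n+g^n\in X$ with
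\begin{equation}\label{eq:iter}
\|g^n\|\geq\tfrac12\|f^n_{i_n}f^n_{j_n}\|,\qquad |(g^n,f^l)_Q|\leq2^{-n}\quad\text{for all } l\leq n.
\end{equation}
For $n>l$ the second condition gives
\[
\|f^n-f^l\|^2=\|f^n\|^2-\|f^l\|^2-2\sum_{k=l}^{n-1}(g^k,f^l)_Q\leq\alpha_n-\alpha_l,\qquad\text{where }\alpha_n=\|f^n\|^2-2^{2-n}.
\]
So the bounded sequence $\alpha_n$ is non--decreasing, and $f^n$ converges strongly in $L^2(Q)$ to some $f$. In particular $\|g^n\|\to0$, and \eqref{eq:iter} yields $f_if_j=0$ a.e.\ in $Q$ for all $i\neq j$. As $\sum_if_i=1$, we get $f\in\{\ve_1,\dots,\ve_8\}$ a.e.\ in $Q$. Extend $f$ by $f^0$ outside $Q$. Then $(\vw,S)=Lf$ solves \eqref{eq:lin} and vanishes outside $Q$, while $\vw\in\{\vxi_1,\dots,\vxi_8\}$ and $S=\vw\otimes\vw-R$ a.e.\ in $Q$. This is one solution for $\Omega=Q$.

\medskip\noindent
\textbf{Step 4: infinitely many solutions in $\Omega$.} For $N\in\mathbb N$ write $\Omega$, up to a null set, as a countable disjoint union of open dyadic cubes of side at most $2^{-N}$. Place a translated and dilated copy of $(\vw,S)$ in each cube. Every copy solves \eqref{eq:lin}, and by dominated convergence so does their sum $(\vw_N,S_N)$. Thus $\vw_N$ has all the required properties.

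Testing $\Div\vw=0$ with functions equal to $x_1$ or $x_2$ near $\overline Q$ shows that $\int_Q\vw=0$. Hence $\vw_N$ has zero mean on each cube, and $\vw_N\to0$ in $\mathcal D'(\R^3)$. Since no $\vw_N$ is zero, infinitely many of them are distinct. \qed

\section{Maximal dissipation criteria}\label{s:Rem}

In Section \ref{s:Proof} the interfaces do not depend on $r_\pm$. By \eqref{eq:mu}, the two dissipation densities can therefore be prescribed independently, subject only to
\[
0\leq\mu_\pm<\tfrac12|m_\pm|\,q\,(\tau_\pm-2\tau_*).
\]
If \eqref{eq:cond} holds and $u<\tau_-+\tau_+$, the classical solution has $\mu=0$, so its dissipation measure is not maximal among admissible solutions with the same data. This recovers an observation of \cite[Section 6]{BKM}. For later work on such selection criteria we refer to \cite{Ma} and \cite{Gi}.

\end{document}
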